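\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}

\title{There is at most one acute triangulation of a polyhedron\\ of dimension six or more}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}
\newtheorem{rem}[Th]{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\lin}{\operatorname{lin}}
\newenvironment{pf}{\par\noindent{\bf Proof. }}{\hfill$\Box$\par\medskip}

\begin{document}

\maketitle

\vspace*{-12mm}
\begin{abstract}
A face-to-face triangulation is acute if all dihedral angles of its simplices are less than $\pi/2$. It is known that the $n$-cube has no acute triangulation for $n\geq 4$, and that for $n\geq 5$ an acute triangulation has no interior vertex. We study acute triangulations of arbitrary polyhedra in $\RR^n$, convex or not, with vertices in arbitrary positions. We prove that for $n\geq 5$ additional vertices cannot occur anywhere, the boundary included, and that for $n\geq 6$ a polyhedron has at most one acute triangulation. For a convex polytope its simplices are the maximal cliques of the edge graph, and its existence can be decided in polynomial time. For $n=4$ additional vertices do occur, but a bounded polyhedron admits only a bounded number of them.
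\end{abstract}
{\small{\bf Keywords:} acute triangulation, acute simplex, dihedral angle, additional vertex, clique complex, simplicial fan, regular polytope.\\[1mm]
{\bf 2020 Mathematics Subject Classification:} 52C22, 52B11, 52B05, 65N50.}

\section{Introduction}
The search for triangulations with acute angles goes back at least to Burago and Zalgaller \cite{BuZa}, who showed that every polygon has one. By a triangulation we mean a nonempty, locally finite family $\TT$ of $n$-simplices in $\RR^n$, any two of which are disjoint or meet in a common face. Their union $\Omega$ is called a polyhedron. It need not be convex, bounded, or a manifold. The triangulation is acute if all dihedral angles of all its simplices are less than $\pi/2$, and nonobtuse if right angles are allowed too. Such angle conditions are used in the finite element method to obtain discrete maximum principles, see the survey \cite{BrKoKrSo}.

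Brandts, Dijkhuis, de Haan and K\v{r}\'{\i}\v{z}ek \cite{BrDiHaKr} discovered how rigid these conditions can be: up to symmetry, the $n$-cube with $n\geq3$ has exactly two nonobtuse triangulations whose vertices are vertices of the cube. They went on to propose the nonobtuse and acute triangulation of other $0/1$-polytopes as a topic, and asked about existence and about the number of solutions. Here we take up both questions in the acute case, for all polyhedra, and without prescribing the vertices.

In low dimensions, the freedom to add vertices is exactly what makes acute triangulations possible. The known acute triangulations of the $3$-cube \cite{KoPaPr,VaHiZhGu} use hundreds of additional vertices, in the interior as well as on facets and edges. In higher dimensions two obstructions are known. Kopczy\'nski, Pak and Przytycki \cite{KoPaPr} proved that the $n$-cube has no acute triangulation for $n\geq 4$. And for $n\geq 5$, no point can be surrounded face-to-face by acute simplices that have it as a vertex. This is due to K\v{r}\'{\i}\v{z}ek \cite{Kri}; see \cite{KoPaPr} for a complete proof, and \cite{KiWa} for a derivation from a theorem of Kalai. By reflection it also excludes vertices in the relative interior of a facet. It says nothing, however, about additional vertices on the lower dimensional faces of a general polytope, where reflection is not available. It therefore leaves open whether a given polytope has acute triangulations, how many it has, and whether they can be made arbitrarily fine.

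We call a point of $\Omega$ a corner if there is no direction in which $\Omega$ is locally translation invariant at that point; see Definition \ref{def-corner}. The corners of a convex polytope are its vertices.\\[2mm]
{\bf Summary of the main results.} {\sl Let $\Omega\subset\RR^n$ be a polyhedron.\\[2mm]
$\bullet$ If $n\geq 5$, the vertices of any acute triangulation of $\Omega$ are precisely the corners of $\Omega$.\\[2mm]
$\bullet$ If $n\geq 6$, then $\Omega$ has at most one acute triangulation. If $\Omega$ is a convex polytope, the simplices of this triangulation are the convex hulls of the maximal cliques of the edge graph of $\Omega$. Given rational vertices, one can construct it, or show that it does not exist, in polynomial time, even if $n$ is part of the input.\\[2mm]
$\bullet$ If $n=4$ and $\Omega$ is bounded, the number of vertices of an acute triangulation is at most a constant that depends only on $\Omega$. For convex polytopes there is an explicit bound, which is attained by the regular simplex and by the $600$-cell.\\[2mm]
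In particular, in dimensions $n\geq4$ no bounded polyhedron has arbitrarily fine acute triangulations, no simplex can be triangulated into two or more acute simplices, and the only regular polytopes with an acute triangulation are the regular simplices and the $600$-cell.}\\[2mm]
Table 1 puts these statements next to what happens for the square and the $3$-cube. The bound $n\geq5$ in the first statement is optimal, and uniqueness fails for $n=4$. We do not know whether uniqueness holds for $n=5$.
\[
\begin{array}{|c||c|c|}
\hline
n & \mbox{additional vertices} & \mbox{number of acute triangulations}\\
\hline\hline
2,3 & \mbox{can be arbitrarily many} & \mbox{can be infinite}\\
\hline
4 & \mbox{boundedly many} & \mbox{can be infinite; finitely many combinatorial types}\\
\hline
5 & \mbox{none} & \mbox{finite}\\
\hline
\geq 6 & \mbox{none} & \mbox{at most one}\\
\hline
\end{array}
\]
\begin{center}
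{\bf Table 1. } Acute triangulations of a fixed bounded polyhedron in $\RR^n$.
\end{center}

\subsection{Related topics}
Acute triangulations of $\RR^3$ and of slabs were constructed in \cite{EpSuUn}, whereas $\RR^4$ has no triangulation with dihedral angles at most $\pi/2-\varepsilon$ for a fixed $\varepsilon>0$ \cite{KoPaPr}. If right angles are admitted and the face-to-face condition is dropped, all obstructions disappear: Lotz \cite{Lotz} recently proved Hadwiger's conjecture that each simplex can be dissected into finitely many path simplices. Our arguments use the face-to-face condition in an essential way, and we make no claim about acute dissections without it.

The uniqueness theorem resembles the uniqueness of triangulations of a simplicial polytope without interior faces of low dimension \cite{McM,MuNe}. There, the boundary complex is given and the absence of such faces is the hypothesis. Here, the triangulation of the boundary is unknown as well, and everything has to be derived from the angles.

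\subsection{Outline of this paper}
Section \ref{sect2} contains what we need about acute simplices and about the local shape of a polyhedron. The key step is in Section \ref{sect3}. At an additional vertex the polyhedron is locally invariant in some direction. We use this direction to give an integer weight to each dihedral angle, and we find that the total weight is both positive and nonpositive. This determines all faces of dimension at most $n-5$, and thus for $n\geq 6$ all edges. In Section \ref{sect4} we show that the edges determine the rest of the triangulation. Dimension four is the subject of Section \ref{sect5}.

\section{Acute simplices and their triangulations}\label{sect2}

\subsection{Acute simplices}
Write $\lambda_u^S$ for the barycentric coordinate of a simplex $S$ that belongs to its vertex $u$. Its gradient is an inward normal to the facet opposite $u$. Thus $S$ is acute if and only if these gradients have pairwise negative inner products. The next lemma is due to Fiedler \cite{Fie}; see also \cite{BrKoKr}.

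\begin{Le}\label{lem-fiedler}{\sl Let $S$ be an acute simplex. Then all faces of $S$ of dimension at least two are acute, and the foot of the altitude from any vertex lies in the relative interior of the opposite facet.\hfill$\Box$}
\end{Le}

\begin{Le}\label{lem-segment}{\sl Let $S=\conv(F\cup\{a\})$ and $S'=\conv(F\cup\{b\})$ be two simplices of an acute triangulation with common facet $F$. Then the segment from $a$ to $b$ meets the relative interior of $F$.}
\end{Le}
\begin{pf}
The hyperplane containing $F$ separates $a$ from $b$. The segment meets it in a convex combination of the orthogonal projections of $a$ and $b$ onto it. Both are in the relative interior of $F$ by Lemma \ref{lem-fiedler}.
\end{pf}

\subsection{Tangent cones and corners}
Let $\TT$ be a triangulation of $\Omega$. The faces of its simplices are called faces of $\TT$, and a face of codimension two is called a ridge. Each $x\in\Omega$ lies in the relative interior of exactly one face, the carrier of $x$. For a face $G$ we write $\lin G$ for the linear subspace parallel to its affine hull.

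\begin{Def}\label{def-corner}{\rm The tangent cone of $\Omega$ at $x\in\Omega$ is
\[ C_x=\{y\in\RR^n \mid x+ty\in\Omega \mbox{ for all sufficiently small } t>0\}. \]
The vectors $e$ with $C_x+\RR e=C_x$ form a linear subspace $L_x$, whose dimension we denote by $\ell(x)$. We call $x$ a corner of $\Omega$ if $\ell(x)=0$.}
\end{Def}
These notions depend on $\Omega$ only. If $\Omega$ is a convex polytope, $\ell(x)$ is the dimension of the smallest face of $\Omega$ that contains $x$.

Near $x$, the sets $\Omega$ and $x+C_x$ coincide. If $G$ is the carrier of $x$, then $C_x$ is the union of the tangent cones of the simplices that have $G$ as a face. Hence $C_x$ and $\ell(x)$ are constant on the relative interior of $G$, and
\be\label{eq-carrier} \lin G\subset L_x,\qquad \dim G\leq \ell(x). \ee
In particular, each corner is a vertex of each triangulation of $\Omega$. The remaining vertices of $\TT$ are called additional vertices.

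\section{There are no additional vertices if $n\geq5$}\label{sect3}

\begin{Def}{\rm An acute cone in $\RR^k$ is a set $K=\{y\mid \nu_i^\top y\geq0,\ i=1,\dots,k\}$, where $\nu_1,\dots,\nu_k$ are linearly independent and $\nu_i^\top\nu_j<0$ for $i\not=j$. An acute fan is a nonempty finite family of acute cones, any two of which meet in a common face.}
\end{Def}

\subsection{Weights for the dihedral angles}
Throughout this subsection we consider an acute fan in $\RR^k$ whose union $C$ satisfies
\be\label{eq-inv} C+\RR e=C\quad\mbox{for some } e\not=0. \ee
Let $K$ be a cone of the fan, and $F$ the ridge in which its facets with inward normals $\nu_i$ and $\nu_j$ meet. We define
\be\label{eq-weight} \omega(K,F)=\left\{\begin{array}{rl}
6 & \mbox{if } (\nu_i^\top e)(\nu_j^\top e)>0,\\
-4 & \mbox{if } (\nu_i^\top e)(\nu_j^\top e)<0,\\
1 & \mbox{if exactly one of $\nu_i^\top e$ and $\nu_j^\top e$ is zero},\\
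0 & \mbox{if both are zero}.
\end{array}\right. \ee
Counting signs with respect to a generic direction is a classical tool, both for angle sums \cite{PeSh} and for the average size of the faces of a simple polytope \cite{Kho}. Our direction $e$ is not generic, and this is the point. The ridges at which the boundary of $C$ bends, where we have no control over the number of cones, are all parallel to $e$ and receive weight zero.

\begin{Le}\label{lem-ridge}{\sl For each ridge $F$ of the fan, the sum of $\omega(K,F)$ over the cones $K$ that have $F$ as a face is nonpositive.}
\end{Le}
\begin{pf}
If $e\in\lin F$, all terms vanish. Otherwise, let $\bar e\not=0$ be the orthogonal projection of $e$ onto the plane $(\lin F)^\perp$. The $m$ cones having $F$ as a face project onto $m$ sectors in this plane. These have disjoint interiors and angles less than $\pi/2$. Let $D$ be their union.

A point in the relative interior of $F$ belongs to these $m$ cones and to no others. So the tangent cone of $C$ at that point is $\lin F+D$, and (\ref{eq-inv}) gives $D+\RR\bar e=D$. Therefore, either $D$ is the whole plane and $m\geq5$, or $D$ is a half-plane bounded by $\RR\bar e$ and $m\geq3$.

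The sector belonging to $K$ is given by the inequalities $\nu_i^\top y\geq0$ and $\nu_j^\top y\geq0$. The numbers $\nu_i^\top e=\nu_i^\top\bar e$ and $\nu_j^\top e=\nu_j^\top\bar e$ are not both zero. Hence $\omega(K,F)+4$ equals $10$ if the sector has $\bar e$ or $-\bar e$ in its interior, $5$ if it has one of them on its boundary, and $0$ otherwise.

If $D$ is the plane, each of $\pm\bar e$ is either interior to one sector or on the boundary of two, and the sum equals $20-4m\leq0$. If $D$ is a half-plane, each of $\pm\bar e$ is on the boundary of one sector, and the sum equals $10-4m<0$.
\end{pf}

\begin{Le}\label{lem-cone}{\sl Let $k\geq5$. For each cone $K$ of the fan, the sum $W(K)$ of $\omega(K,F)$ over the ridges $F$ of $K$ is nonnegative. If $e\in K$, it is positive.}
\end{Le}
\begin{pf}
Suppose that $p$ of the numbers $\nu_i^\top e$ are positive, $q$ are negative and $z$ are zero. Then $p+q+z=k$, and $p+q\geq1$ because the normals span $\RR^k$. Any two facets of $K$ meet in a ridge, so that
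\[ W(K)=3p(p-1)+3q(q-1)-4pq+(p+q)z, \]
which can be rewritten as
\be\label{eq-W} 2W(K)=5(p-q)^2+(p+q)(k+z-6). \ee
Both terms are nonnegative unless $k=5$ and $z=0$. In that case $p+q=5$ is odd, so $p\not=q$ and $2W(K)=5(p-q)^2-5\geq0$. If $e\in K$, then $q=0$ and $2W(K)=p(5p+k+z-6)>0$.
\end{pf}

\subsection{The faces of dimension at most $n-5$}

\begin{Th}\label{th-fan}{\sl For $k\geq5$, the union of an acute fan in $\RR^k$ is not invariant under the translations along any line.}
\end{Th}
\begin{pf}
Assume (\ref{eq-inv}), and add up all weights $\omega(K,F)$. By Lemma \ref{lem-ridge} the total is nonpositive. Since $0\in C$, we have $e\in C$, so some cone of the fan contains $e$. By Lemma \ref{lem-cone} the total is positive. This is a contradiction.
\end{pf}

\begin{Th}\label{th-faces}{\sl Let $\TT$ be an acute triangulation of a polyhedron $\Omega\subset\RR^n$, and let $0\leq j\leq n-5$. Then the relative interiors of the $j$-dimensional faces of $\TT$ are the connected components of the set $\{x\in\Omega\mid\ell(x)=j\}$. In particular, if $n\geq5$, then $\TT$ has no additional vertices.}
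\end{Th}
\begin{pf}
Let $x$ have carrier $G$, and suppose that $k=n-\dim G\geq5$. The tangent cone at $x$ of a simplex $S\in\TT$ containing $G$ is bounded by the $k$ facets of $S$ through $G$. It therefore has the form $\lin G+K_S$, with $K_S$ an acute cone in $(\lin G)^\perp$. Since the simplices meet face-to-face, so do the cones $K_S$. They form an acute fan, and its union $C$ satisfies $C_x=\lin G+C$. If $L_x$ were larger than $\lin G$, it would contain a nonzero vector $e\perp\lin G$. Then $C+\RR e=C$, which is impossible by Theorem \ref{th-fan}. Thus
\be\label{eq-equal} \dim G\leq n-5\quad\Longrightarrow\quad \ell(x)=\dim G. \ee
Conversely, if $\ell(x)=j\leq n-5$, the carrier of $x$ has dimension at most $j$ by (\ref{eq-carrier}), and then exactly $j$ by (\ref{eq-equal}). So the set where $\ell=j$ is the disjoint union of the relative interiors of the $j$-dimensional faces. Each of these is connected and closed in that union, and by local finiteness also open in it.
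\end{pf}
Since interior points are not corners, this contains the theorem of \cite{Kri,KoPaPr} quoted in the introduction.

\subsection{The number $n-5$ cannot be increased}\label{sect3.3}
Let $n\geq4$ and $d=n-4$, and write points of $\RR^n=\RR^4\times\RR^d$ as $(y,x)$. In the first factor take a regular $600$-cell $Q$, and in the second a regular $d$-simplex $G$, both centered at the origin. The $600$ simplices $\conv(\tau\cup G)$, where $\tau$ is a facet of $Q$, triangulate the convex polytope $\conv(Q\cup G)$. We claim that they are acute if $Q$ is large enough.

Let $h_1,\dots,h_4\in\RR^4$ be the basis dual to the vertices of $\tau$, and let $h$ be their sum. Write the barycentric coordinates of $G$ as $\frac{1}{d+1}+g_j^\top x$ with $j=0,\dots,d$. Then those of $\conv(\tau\cup G)$ are
\[ h_i^\top y\qquad\mbox{and}\qquad \frac{1-h^\top y}{d+1}+g_j^\top x. \]
The inner products of two distinct gradients are of three kinds,
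\[ h_i^\top h_{i'},\qquad -\frac{h_i^\top h}{d+1},\qquad g_j^\top g_{j'}+\frac{\|h\|^2}{(d+1)^2}. \]
The first is negative: five facets of $Q$ meet at each edge, so the cone over $\tau$ has dihedral angles $2\pi/5$. The second is negative, because $h_i^\top h=\|h\|^2/4$ by symmetry. The third is negative for large $Q$, because $g_j^\top g_{j'}<0$ is fixed and $h$ tends to zero. This proves the claim.

The origin is an interior point, and its carrier $G$ has dimension $n-4$. Hence Theorem \ref{th-faces} fails for $j=n-4$ in each dimension. For $n=4$ we have obtained the well-known triangulation of the $600$-cell from its center, which is an additional vertex. This vertex can be moved a little without losing acuteness, so the $600$-cell has infinitely many acute triangulations.

\section{Uniqueness}\label{sect4}
For $n\geq6$, Theorem \ref{th-faces} tells us the vertices and the edges of an acute triangulation. In Section \ref{sect4.1} we recover the simplices from them. In Section \ref{sect4.2} we make the outcome explicit for convex polytopes.

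\subsection{The edges determine the triangulation}\label{sect4.1}
The next lemma rests on the convexity of vertex stars. For complete fans, the corresponding connection between nonobtuse angles, convex stars and clique complexes is known from Leung and Reiner \cite{LeRe}. We need a version that holds in nonconvex polyhedra.

\begin{Le}\label{lem-flag}{\sl Let $\TT$ be an acute triangulation of $\Omega\subset\RR^n$, and let $P\subset\Omega$ be a convex polytope of dimension $n$. If $V\subset P$ is a nonempty set of vertices of $\TT$, any two of which are joined by an edge of $\TT$, then $\conv V$ is a face of $\TT$.}
\end{Le}
\begin{pf}
Let $x$ be the barycenter of $V$. It suffices to show that each $u\in V$ is a vertex of the carrier of $x$. Fix $u$ and move it to the origin. Then $C_u$ is the union of the cones $K_S$ spanned by the simplices $S\in\TT$ with vertex $u$. Define
\[ \psi:C_u\rightarrow\RR,\qquad \psi=1-\lambda_u^S\ \mbox{ on } K_S. \]
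These linear functions agree on common faces, so $\psi$ is well defined and continuous. Note that $S=\{y\in K_S\mid\psi(y)\leq1\}$.

Suppose that two such simplices $S$ and $S'$ share a facet $F$, and let $a$ and $b$ be their vertices opposite $F$. Since $u$ is a vertex of $F$, the function $\lambda_u^S$ vanishes at $a$ and is positive on the relative interior of $F$. Lemma \ref{lem-segment} therefore gives $\lambda_u^S(b)>0=\lambda_u^{S'}(b)$. As $\lambda_u^S$ and $\lambda_u^{S'}$ agree on $F$, it follows that
\be\label{eq-max} \psi=\max\{1-\lambda_u^S,\,1-\lambda_u^{S'}\}\quad\mbox{on } K_S\cup K_{S'}. \ee
Now let $K\subset C_u$ be the convex cone spanned by $P$. A generic segment in the interior of $K$ passes from one cone $K_S$ to the next only through the relative interior of a common facet. By (\ref{eq-max}), $\psi$ is convex along such a segment. By continuity, $\psi$ is convex on $K$.

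Each $v\in V\setminus\{u\}$ is joined to $u$ by an edge, and so $\psi(v)=1$, while $\psi(u)=0$. Convexity yields $\psi(x)\leq1-1/|V|<1$. Hence $x$ lies in a simplex $S$ with vertex $u$, and $\lambda_u^S(x)>0$. This means that $u$ is a vertex of the carrier of $x$.
\end{pf}

\begin{Th}\label{th-unique}{\sl For $n\geq6$, each polyhedron in $\RR^n$ has at most one acute triangulation.}
\end{Th}
\begin{pf}
Let $\TT$ and $\TT'$ be acute triangulations of $\Omega$. By Theorem \ref{th-faces} with $j=0$ and $j=1$, they have the same vertices and the same edges. Let $S\in\TT$. Apply Lemma \ref{lem-flag} to $\TT'$, with $P=S$ and with $V$ the vertex set of $S$. It shows that $S\in\TT'$. Exchanging the roles of $\TT$ and $\TT'$ finishes the proof.
\end{pf}

\subsection{Convex polytopes}\label{sect4.2}
By a clique of a convex polytope $P$ we mean a set of vertices of $P$, any two of which are joined by an edge of $P$.

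\begin{Th}\label{th-convex}{\sl Let $\TT$ be an acute triangulation of a convex polytope $P$ of dimension $n\geq6$ with $N$ vertices. Then $\TT$ consists of the convex hulls of the maximal cliques of $P$, and it has at most $1+\binom{N}{2}$ simplices.}
\end{Th}
\begin{pf}
By Theorem \ref{th-faces}, the vertices and edges of $\TT$ are those of $P$. So the vertex set of each face of $\TT$ is a clique. By Lemma \ref{lem-flag}, each nonempty clique spans a face of $\TT$. This proves the first statement.

To each interior facet $F$ of $\TT$ assign the pair $\{a,b\}$ of vertices opposite $F$. By Lemma \ref{lem-segment}, $F$ is the only facet that meets the open segment between $a$ and $b$. Thus the pair determines $F$, and there are at most $\binom N2$ interior facets. The bound follows because the simplices are connected to one another through these facets.
\end{pf}

\begin{Co}\label{co-none}{\sl In dimensions $n\geq6$, the following convex polytopes have no acute triangulation: products of two polytopes of positive dimension; zonotopes; and, with the exception of simplices, all simple polytopes and all polytopes with a complete edge graph.}
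\end{Co}
\begin{pf}
By Theorem \ref{th-convex}, each maximal clique would span an $n$-simplex. A clique of a product lies in a copy of one factor. The graph of a zonotope is bipartite. The graph of a simple polytope is connected and $n$-regular, so a clique of size $n+1$ contains all vertices. In a complete graph, the only maximal clique contains all vertices too.
\end{pf}
For the next result we use the following standard criterion \cite[Section 4.5]{DeRaSa}. Consider a family of $n$-simplices spanned by vertices of a convex $n$-polytope $P$. Suppose that each of their facets that is not contained in $\partial P$ is a facet of exactly two of them, lying on opposite sides, and that some generic point of $P$ is covered exactly once. Then the family is a triangulation of $P$.

\begin{Co}\label{co-algo}{\sl There is a polynomial time algorithm which, given $n\geq6$ and the rational vertices of a convex $n$-polytope $P\subset\RR^n$, either returns the acute triangulation of $P$ or correctly reports that there is none.}
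\end{Co}
\begin{pf}
Compute the edges of $P$ by linear programming, find one maximal clique greedily, and start a list with it. For each clique on the list, test whether it is the vertex set of an acute $n$-simplex $S$. This takes only rational linear algebra. For each facet $F\not\subset\partial P$ of $S$, test whether the vertices of $F$ have exactly one common neighbor $b$ outside $S$, and whether $b$ lies strictly on the other side of $F$. If so, put the clique formed by $b$ and the vertices of $F$ on the list, unless it is already there. Report that there is no acute triangulation as soon as a test fails or the list gets longer than $1+\binom N2$. When all cliques on the list have been treated, test finally that the barycenter of the first simplex lies in no other one.

If $P$ has an acute triangulation, Theorem \ref{th-convex} shows that all tests succeed. If all tests succeed, the criterion above shows that the list is an acute triangulation.
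\end{pf}

\section{Dimension four}\label{sect5}
In this section $\TT$ is an acute triangulation of a bounded polyhedron $\Omega\subset\RR^4$. The ridges are now triangles. For a triangle $F$ of $\TT$, let $m(F)$ be the number of simplices of $\TT$ containing it, and $\varphi(F)$ the sum of their dihedral angles at $F$. We call $F$ interior, flat, or singular if the value of $\ell$ on its relative interior is $4$, $3$, or $2$, respectively. An interior triangle has $\varphi=2\pi$ and $m\geq5$. A flat one has $\varphi=\pi$ and $m\geq3$. By (\ref{eq-carrier}), the union of the singular triangles is the closure of the set where $\ell=2$, and so it does not depend on $\TT$.

In \cite{KoPaPr}, the number of vertices of such a triangulation of a manifold is bounded in terms of the Euler characteristic and the number of edges of $\TT$ on the boundary. To get a bound that is independent of $\TT$, we have to show that nothing is gained by refining the boundary. The reason will be that each new singular triangle comes with at least three flat ones.

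\subsection{Additional vertices force flat triangles}
The count in the next lemma was used by Haverkort \cite{Hav} to bound the number of triangles in an acute dissection of a lune. We allow lunes of any angle in $(0,2\pi]$, and regard their two sides as distinct.

\begin{Le}\label{lem-lune}{\sl Consider a triangulation of a two-dimensional hemisphere, or of a lune with both poles among the vertices, into spherical triangles whose angles and sides are all less than $\pi/2$. Then it has at least nine interior edges.}
\end{Le}
\begin{pf}
With $i$ interior and $b$ boundary vertices, Euler's formula gives $2i+b-2$ triangles and $3i+b-3$ interior edges. An interior vertex lies in at least five triangles, and a boundary vertex other than a pole in at least three. For a hemisphere, $3(2i+b-2)\geq5i+3b$, so that $i\geq6$. For a lune, $3(2i+b-2)\geq5i+3(b-2)+2$, so that $i\geq2$. Moreover, each side of the lune has length $\pi$ and consists of at least three edges, so that $b\geq6$. In both cases $3i+b-3\geq9$.
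\end{pf}

\begin{Le}\label{lem-edge}{\sl Let $v$ be a vertex of $\TT$ with $\ell(v)=1$. Near $v$, the union of the singular triangles consists of a number $r\geq0$ of half-planes bounded by the line $v+L_v$, and $v$ is a vertex of at least $9r$ flat triangles.}
\end{Le}
\begin{pf}
Let $v=0$ and $L_v=\RR e$ with $\|e\|=1$. Then $C_v=\RR e+D$, where $D$ is a finite union of three-dimensional convex polyhedral cones in $e^\perp$. Let $R$ be the intersection of $D$ with the unit sphere of $e^\perp$. For $p\in R$, the function $\ell$ is constant near $v$ on the open half-plane $\RR e+\RR_{>0}\,p$. Its value is $4$ if $p$ is interior to $R$, and $3$ if $p$ is a boundary point near which $R$ coincides with a hemisphere. It is $2$ at the remaining points, which are finite in number and which we call singular. Their number is $r$.

At least two boundary arcs of $R$ leave each singular point. When followed along its great circle, such an arc ends at a singular point, possibly the same one. So there are at least $r$ disjoint open boundary arcs that have singular endpoints and contain no singular point.

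The half-planes over one such arc meet the unit sphere of $\RR^4$ in an open lune with poles $\pm e$. In the corresponding directions from $v$, the function $\ell$ equals $3$ on the lune, $2$ on its sides and $1$ at its poles, and the lune is a connected component of the set of directions with $\ell=3$. Since $\ell$ is constant on the relative interior of each face of $\TT$, and because of (\ref{eq-carrier}), the faces of $\TT$ at $v$ cut out a triangulation of the lune in which the poles are vertices. Its triangles come from tetrahedra of $\TT$, so by Lemma \ref{lem-fiedler} their angles and sides are less than $\pi/2$. Its interior edges come from flat triangles at $v$. Now apply Lemma \ref{lem-lune} to each of the lunes.
\end{pf}

\subsection{General polyhedra}

\begin{Th}\label{th-four}{\sl For each bounded polyhedron $\Omega\subset\RR^4$ there is a number $M(\Omega)$ such that each acute triangulation of $\Omega$ has at most $M(\Omega)$ vertices.}
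\end{Th}
\begin{pf}
We first recall the classical angle relation for a single $4$-simplex. Let $\Theta$ be the sum of its ten dihedral angles, and $\Sigma$ the sum of its five solid angles, measured as fractions of the unit sphere. Take the inner products of a random unit vector $e$ with the five inward normals. Their signs split as $4+1$ or as $3+2$, which gives six or four pairs with equal signs. The first case occurs if and only if $e$ or $-e$ lies in the tangent cone at a vertex, that is, with probability $2\Sigma$. A pair of facets with dihedral angle $\theta$ gives equal signs with probability $\theta/\pi$. Therefore $\Theta/\pi=4+4\Sigma$.

Let $\beta(x)$ be the fraction of the unit sphere covered by $C_x$. We sum the identity $20\Sigma+20-5\Theta/\pi=0$ over all simplices of $\TT$. Since each simplex has ten triangles, this gives
\be\label{eq-gram} 20\sum_v\beta(v)+\sum_F\left(2m(F)-\frac{5\varphi(F)}{\pi}\right)=0, \ee
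where $v$ runs over the vertices and $F$ over the triangles of $\TT$. The term for $F$ is at least $0$ if $F$ is interior, and at least $1$ if $F$ is flat. If $F$ is singular it exceeds $-\varphi(F)/\pi$, because $m(F)>2\varphi(F)/\pi$.

We distribute these lower bounds over the vertices of $F$: in equal parts if $F$ is flat, and in proportion to the angles $\alpha(F,v)$ of $F$ if it is singular. With $t(v)$ the number of flat triangles at $v$, we obtain
\be\label{eq-charge} \sum_v c(v)\leq0,\qquad c(v)=20\beta(v)+\frac{t(v)}{3}-\frac{1}{\pi^2}\sum_{F\ni v\ {\rm singular}}\varphi(F)\,\alpha(F,v). \ee
We claim that $c(v)\geq16\beta(v)$ at each additional vertex. If $\ell(v)\geq3$, there are no singular triangles at $v$. If $\ell(v)=2$, their angles at $v$ add up to $2\pi$, and each has $\varphi(F)=2\pi\beta(v)$, so the subtracted term is $4\beta(v)$. If $\ell(v)=1$, then by Lemma \ref{lem-edge} their angles add up to $r\pi$, so the subtracted term is at most $2r$, while $t(v)/3\geq3r$. This proves the claim.

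At a corner $v$ we have $c(v)\geq-2A(v)/\pi$, where $A(v)$ is the total angle of the singular triangles at $v$. There are finitely many corners, and $A(v)$ depends on $\Omega$ only. Finally, $\beta$ takes finitely many values on $\Omega$, all positive. Let $\beta_0$ be the smallest one. By (\ref{eq-charge}), the number of additional vertices is at most the sum of $A(v)/(8\pi\beta_0)$ over all corners $v$.
\end{pf}
Together with Theorem \ref{th-faces}, this gives the following.

\begin{Co}{\sl No bounded polyhedron of dimension $n\geq4$ has a sequence of acute triangulations whose mesh size tends to zero.\hfill$\Box$}
\end{Co}

\subsection{Convex and regular polytopes}
Let $P$ be a convex $4$-polytope with $N$ vertices. For a two-dimensional face $Q$ of $P$, let $k_Q$ be its number of vertices. Put $c_Q=3$ if the dihedral angle of $P$ at $Q$ is acute, and $c_Q=1$ otherwise. Define
\be\label{eq-B} B(P)=2-N+\frac{1}{10}\sum_Q c_Q(k_Q-2). \ee

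\begin{Th}\label{th-B}{\sl If an acute triangulation of a convex $4$-polytope $P$ has $s$ interior vertices and $s'$ additional vertices on the boundary, then $2s+s'\leq B(P)$. In particular, there is no acute triangulation if $B(P)<0$.}
\end{Th}
\begin{pf}
Let $f_i$ be the number of $i$-dimensional faces of the triangulation, and $b_i$ the number of those in $\partial P$. As in \cite{KoPaPr}, we start from the relations
\[ f_0-f_1+f_2-f_3+f_4=1,\qquad 3f_2-6f_3+10f_4=2f_1-b_1,\qquad 5f_4=2f_3-b_3. \]
The second one is the sum of the Euler relations for the links of the edges, which are $2$-spheres or discs. Since $\partial P$ is a $3$-sphere, we also have $b_2=2b_3$ and $b_1=b_0+b_3$. Elimination gives $2f_0-b_0+2f_4-f_2+\frac12b_2=2$. We multiply this by ten and use $10f_4=\sum_Fm(F)$ to find
\be\label{eq-DS} 20s+10s'+10N+\sum_{F\not\subset\partial P}(2m(F)-10)+\sum_{F\subset\partial P}(2m(F)-5)=20. \ee
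The first sum is nonnegative. In the second sum, a flat triangle contributes at least $1$, and a triangle in a two-dimensional face $Q$ at least $-c_Q$. The number of triangles in $Q$ is $k_Q-2$, plus one for each additional vertex on the boundary of $Q$, plus two for each vertex in its relative interior.

Let each flat triangle give $\frac13$ to each of its vertices. An additional vertex on an edge of $P$ that lies in $r$ two-dimensional faces accounts for a loss of at most $3r$. By Lemma \ref{lem-edge} it receives at least $3r$. A vertex in the relative interior of $Q$ accounts for a loss of at most $6$. Each of the two facets of $P$ through $Q$ meets a small sphere around this vertex in a hemisphere. By Lemmas \ref{lem-fiedler} and \ref{lem-lune}, the vertex lies in at least $18$ flat triangles, and so it receives at least $6$. We conclude that the second sum in (\ref{eq-DS}) is at least $-\sum_Qc_Q(k_Q-2)$, and the theorem follows.
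\end{pf}
Table 2 lists $B(P)$ for the regular $4$-polytopes. Equality in Theorem \ref{th-B} holds for the trivial triangulation of the regular simplex and for the triangulation of the $600$-cell in Section \ref{sect3.3}. The entry for the cube recovers the result of \cite{KoPaPr}.
\[
\begin{array}{|l||r|l|c|r|}
\hline
P & N & \mbox{two-dimensional faces} & c_Q & B(P)\\
\hline\hline
\mbox{simplex} & 5 & 10\mbox{ triangles} & 3 & 0\\
\hline
\mbox{cube} & 16 & 24\mbox{ squares} & 1 & -9.2\\
\hline
\mbox{cross-polytope} & 8 & 32\mbox{ triangles} & 1 & -2.8\\
\hline
\mbox{24-cell} & 24 & 96\mbox{ triangles} & 1 & -12.4\\
\hline
\mbox{120-cell} & 600 & 720\mbox{ pentagons} & 1 & -382\\
\hline
\mbox{600-cell} & 120 & 1200\mbox{ triangles} & 1 & 2\\
\hline
\end{array}
\]
\begin{center}
{\bf Table 2. } The bound $B(P)$ for the six regular $4$-polytopes.
\end{center}
In dimension three, the regular tetrahedron and the other four Platonic solids all have nontrivial acute triangulations \cite{KoPaPr}. We end with the corresponding statement in all higher dimensions.

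\begin{Co}{\sl Let $n\geq4$. No $n$-simplex has a triangulation into two or more acute simplices. The only regular $n$-polytopes with an acute triangulation are the regular simplex and, for $n=4$, the $600$-cell.}
\end{Co}
\begin{pf}
A triangulation of a simplex into two or more simplices has an additional vertex. For $n\geq5$ this is excluded by Theorem \ref{th-faces}. For $n=4$ it is excluded by Theorem \ref{th-B}, since each $4$-simplex has $B(P)\leq0$.

The regular simplex is itself acute, and the $600$-cell was triangulated in Section \ref{sect3.3}. The other regular $4$-polytopes have $B(P)<0$. For $n\geq5$ only the cube and the cross-polytope remain. By Lemma \ref{lem-fiedler}, an acute triangulation of the $n$-cube would induce one of the $4$-cube. By Theorem \ref{th-faces}, a simplex in an acute triangulation of the cross-polytope would be spanned by $n+1$ of its $2n$ vertices. Two of these are antipodal, and together with any third one they form a right triangle. This contradicts Lemma \ref{lem-fiedler}.
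\end{pf}

\end{document}
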